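# A Berry–Esseen Theorem for Selective Inference along the path of the Least Angle Regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact inference after the LASSO, forward stepwise or the Least Angle Regression (LARS) relies on a truncated Gaussian law, hence on Gaussian noise. We prove that this law remains accurate in high dimensions for non-Gaussian noise with a regular density. The main tool is a new inequality: a partition into convex sets reveals the non-linear features of the noise only to second order.

First, we bound the total variation error of the truncated Gaussian pivot for every polyhedral selection procedure. For light tails, the bound is the sup-norm of the tested contrast times the entropy of the selection, up to an additive logarithm. It is non-asymptotic and holds for every design and every mean. For flat contrasts and $K$ selected variables out of $p$, it equals $K\log(np)/\sqrt n$. Student noise is covered at a slower rate. Second, we extend the joint law of the LARS knots, the Generalized Spacing tests and a false discovery rate guarantee to non-Gaussian noise. Third, we show that the threshold $\sqrt n$ cannot be improved, either for the spacing test or for the LASSO.

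*Keywords:* Selective Inference; Berry–Esseen bound; High-Dimension; Multiple Testing.

*2000 Math Subject Classification:* Primary 62E17, 62J05, 62F03; secondary 60F05, 62H15.

## 1. Introduction

With many predictors, the same data usually serve to choose a model and to assess it. Selective inference accounts for this double use by conditioning on the outcome of the selection. Its basic tool is the *polyhedral lemma* of [14, 22]: if the selection event is a polyhedron and the noise is Gaussian, then a linear statistic is conditionally a truncated Gaussian variable. This gives exact tests and confidence intervals for any design, with no sparsity or beta-min condition.

Along the path of LARS [9], the lemma takes the form of the spacing test [22], an exact counterpart of the covariance test [15], whose power is studied in [2]. Azaïs and De Castro [1] computed the joint conditional law of the knots. From it they derived tests on non-consecutive knots and multiple testing procedures.

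All these statements use the independence of orthogonal projections of the noise, which characterizes the Gaussian law. The central limit theorem does not obviously replace it. There are about $(2p)^K$ selection events, most of them have a tiny probability, and their facets may depend on very few observations. Two papers address the question directly.

- Tibshirani, Rinaldo, Tibshirani and Wasserman [21] prove uniform asymptotic validity when $p$ is fixed, and they give a counterexample in high dimensions.
- Tian and Taylor [19] let $p$ grow, using the Lindeberg method. They need every constraint to depend weakly on each observation, and they assume that the truncation interval is neither too short nor too remote. Their conclusion concerns the unconditional law of the pivot.

The present paper gives a bound of the **optimal order**, for the **conditional** law, with **no condition on the geometry of the constraints or on the truncation interval**. In exchange, we ask the noise to have a regular density, whereas [19, 21] do not. We show that some regularity is necessary at this level of generality.

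### 1.1 The truncated Gaussian pivot in Post-Selection Inference

We observe
$$Y=\mu+\sigma\varepsilon\in\mathbb R^n,\qquad n\ge2, \tag{1.1}$$
where $\mu$ is arbitrary, for instance $\mu=X\beta^0$ with $X\in\mathbb R^{n\times p}$. The $\varepsilon_i$ are i.i.d. with mean $0$, variance $1$ and density $f$.

Throughout, $f$ satisfies one of the two assumptions of Section 2.1. Assumption $(\mathcal A_{\rm Light})$ covers the Laplace, logistic, Gumbel and skew-normal laws and the finite Gaussian mixtures. Assumption $(\mathcal A_{\rm Heavy})$ covers the Student laws with $\nu>2$ degrees of freedom. We set
$$\mathcal R(D):=D\ \text{ under }(\mathcal A_{\rm Light}),\qquad \mathcal R(D):=D^{1-1/\nu}n^{1/\nu}\ \text{ under }(\mathcal A_{\rm Heavy}).$$
The letter $C$ denotes constants that depend **only on $f$**.

A *polyhedral selection* is a finite family of disjoint open polyhedra $(\mathcal C_\omega)$ covering $\mathbb R^n$ up to a null set, each defined by at most $N\geq1$ inequalities. Let $\hat\omega$ be the index of the cell containing $Y$, and let $\mathrm{Ent}(\hat\omega)$ be its Shannon entropy.

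Each cell carries a unit contrast $\eta_\omega$. Write $\hat\eta:=\eta_{\hat\omega}$ and $Z:=\langle\hat\eta,Y\rangle$, and define the truncation interval
$$(V^-,V^+):=\{z\in\mathbb R:\ Y+(z-Z)\hat\eta\in\mathcal C_{\hat\omega}\}.$$
Let $\Gamma$ be the law $\mathcal N(\langle\hat\eta,\mu\rangle,\sigma^2)$ conditioned on this interval. The *pivot* is $U:=\Gamma((-\infty,Z])$. Selective tests and confidence intervals treat $U$ as uniform on $(0,1)$, which is exact for Gaussian noise. One may ask:

**[Q1]** *How far is the pivot from uniform when the noise is not Gaussian and $p$ is large?*

Let $\Delta$ be the total variation distance between $\Gamma$ and the conditional law of $Z$ given $(\hat\omega,V^-,V^+)$. Define also
$$h:=\min\Big\{1,\ \frac{V^+-V^-}{\sigma},\ \frac{\sigma}{\mathrm{dist}(\langle\hat\eta,\mu\rangle,(V^-,V^+))}\Big\}. \tag{1.2}$$

**Theorem 1 (Berry–Esseen bound for the polyhedral lemma).** *For every polyhedral selection, every choice of contrasts and every $\mu$,*
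$$\mathbb E\Big[\frac{\Delta}{h\,\|\hat\eta\|_\infty}\Big]\le C\,\mathcal R\big(\mathrm{Ent}(\hat\omega)+\log(nN)\big).$$

The proof is given in Section 3.2.1. To read the result, let $\mathcal E$ be an event determined by $\hat\omega$ on which $\|\hat\eta\|_\infty\le r$. Since $h\le1$, every Borel set $B\subset(0,1)$ satisfies
$$\big|\,\mathbb P(U\in B,\ \mathcal E)-|B|\,\mathbb P(\mathcal E)\big|\le C\,r\,\mathcal R\big(\mathrm{Ent}(\hat\omega)+\log(nN)\big). \tag{1.3}$$

For $K$ steps of LARS or forward stepwise, the argument of $\mathcal R$ is at most a constant times $K\log(np)$. The same holds for the LASSO, with $K$ equal to one plus the expected size of the selected model (Section 2.2). Thus, for light tails and $r$ of order $n^{-1/2}$,

**Gaussian selective inference is valid up to an error of order $K\log(np)/\sqrt n$.**

Only the contrast has to be flat, and this can be checked on the data. The factor $h$ shows that short or remote truncation intervals, which are excluded in [19], make the error smaller.

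### 1.2 Joint law of LARS knots and Generalized Spacing tests (GSt)

Let $\lambda_1\ge\dots\ge\lambda_{K+1}$ be the first knots of LARS, with $\lambda_0:=\infty$. Let $\hat\imath_1,\dots,\hat\imath_K$ be the first signed variables, and let $H_k$ be the span of the first $k$ selected columns. One has $\lambda_k=\rho_k\langle\eta_k,Y\rangle$, where the orthonormal vectors $\eta_k$ and the scalars $\rho_k>0$ depend only on the selected variables (Section 2.3). Set $m_k:=\rho_k\langle\eta_k,\mu\rangle$.

For $0\le a$ and $a+2\le c\le K+1$, let $\Gamma_{ac}$ be the law with density proportional to
$$\prod_{a<k<c}\exp\Big(-\frac{(\ell_k-m_k)^2}{2\sigma^2\rho_k^2}\Big)\ \mathbf 1_{\{\lambda_a>\ell_{a+1}>\dots>\ell_{c-1}>\lambda_c\}}. \tag{1.4}$$
By the main theorem of [1], this is the conditional law of $(\lambda_{a+1},\dots,\lambda_{c-1})$ when the noise is Gaussian and the Irrepresentable Check $(\mathcal A_{\rm Irr})$ holds.

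**[Q2]** *Does the joint law of the knots hold beyond Gaussian noise?*

Let $\Delta_{ac}$ be the total variation distance between $\Gamma_{ac}$ and the law of $(\lambda_{a+1},\dots,\lambda_{c-1})$ conditional on $\hat\imath_1,\dots,\hat\imath_K$ and on the other knots among $\lambda_1,\dots,\lambda_{K+1}$. Set
$$r_{ac}:=\max_{i\le n}\Big(\sum_{a<k<c}\eta_{k,i}^2\Big)^{1/2}.$$
In particular, $r_{0,K+1}^2$ is the largest leverage score of the selected model.

**Theorem 2 (Universality of the joint law of the LARS knots).** *For every design and every $\mu$,*
$$\mathbb E\Big[\mathbf 1_{(\mathcal A_{\rm Irr})}\,\frac{\Delta_{ac}}{r_{ac}}\Big]\le C\,\mathcal R\big(K\log(np)\big).$$

The proof is given in Section 3.2.2. A total variation bound transfers any guarantee obtained under (1.4), which leads to the next question.

**[Q3]** *Which testing procedures along the path keep their guarantees?*

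• **Contribution (i):** The GSt have their nominal level up to an error $Cr\,\mathcal R(K\log(np))$ on the event $\{r_{ac}\le r\}$. See Corollary 8.

• **Contribution (ii):** The Benjamini–Hochberg procedure applied to suitable GSt controls the false discovery rate (FDR) for the hypotheses '$\mu\in H_{k-1}$', up to an error of the same form. See Corollary 9.

• **Contribution (iii):** For light tails, the noise level in the pivots may be replaced by its residual estimate. See Proposition 10.

### 1.3 Optimality of the threshold $\sqrt n$

**[Q4]** *Is the restriction to an entropy $o(\sqrt n)$ an artifact of the proof?*

It is not. Recall that the first spacing test has $p$-value $\hat\alpha_{012}=\bar\Phi(\lambda_1)/\bar\Phi(\lambda_2)$ when $\sigma=1$ and the columns have unit norm. Here $\bar\Phi$ is the standard Gaussian tail.

**Theorem 3.** *Let $\mu=0$, $\sigma=1$, and let $m=m_n$ be integers with $m/\sqrt n\to\tau\in(0,\infty)$.*

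*(i) There are designs with $p=2^m$ columns and entries $\pm n^{-1/2}$ such that, if $2f(0)<\mathbb E|\varepsilon_1|$,*
$$\lim_n\mathbb P(\hat\alpha_{012}\le\alpha)>\alpha\qquad\text{for all }\alpha\in(0,1).$$
*If instead $m/\sqrt n\to\infty$ and $m=o(n)$, the limit equals $\alpha^{2f(0)/\mathbb E|\varepsilon_1|}$.*

*(ii) There are designs with $p=m+1$ columns and $\|X^\top X-\mathrm{Id}\|_{\rm op}\to0$ with the following property. The LASSO with penalty $1$ gives a positive coefficient to the first column with probability bounded away from zero. The contrast for that coefficient has sup-norm $O(n^{-1/2})$. Conditional on this event, the pivot converges to a non-uniform law whenever*
$$f(1)-f(-1)\ne\mathbb E[\varepsilon_1\mathbf 1_{\{|\varepsilon_1|>1\}}].$$

The proof is given in Section 4.1. When $\tau$ is finite, the entropy of both selections is $O(\sqrt n)$. For a mixture of two well separated Gaussians, the ratio $2f(0)/\mathbb E|\varepsilon_1|$ is arbitrarily small. Hence **beyond the threshold, the Type I error of the spacing test can be arbitrarily close to one**.

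We do not claim optimality for the exponent under $(\mathcal A_{\rm Heavy})$, nor for the dependence of Theorem 2 on the length $c-a$ of the window.

### 1.4 Additional related works

Selective central limit theorems are available when the selection is randomized or uses only part of the sample [20, 16]. Sample splitting [17] and simultaneous inference [5] avoid conditioning on a polyhedron, and can be combined with central limit theorems for rectangles [8]. The recent paper [12] takes a population LARS path as its target. The condition $s\log p=o(\sqrt n)$ is familiar from the debiased LASSO [23]. There $s$ is the sparsity of the truth, whereas our $K$ is the size of the selected model.

Several ingredients of our proof are classical. The identity that expresses the score of a statistic as a conditional expectation underlies the entropic central limit theorem [13]. Measuring selection bias by the entropy of the selection is an idea of Russo and Zou [18]. Extracting a regular component from a law is Nummelin's splitting, used for total variation limit theorems in [3]. The new ingredient is Proposition 5, in which convexity of the cells turns the first-order bound of information theory into a second-order one.

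### 1.5 Outline of the paper

#### 1.5.1 Detailed outline

Section 2 states the assumptions and recalls the polyhedral description of the usual procedures. Section 3 presents the key inequality, derives a general conditional limit theorem from it, and treats the testing procedures. Section 4 contains the counterexamples. The key inequality is proved in the Supplement.

#### 1.5.2 Dependency diagram

| Assumptions & tools | | Results |
|---|---|---|
| Noise assumptions (Sec. 2.1), Lemmas 12–14 | → | Proposition 5, **key inequality** |
| Proposition 5, Lemma 6 | → | Theorem 7, **conditional law** |
| Theorem 7 | → | Theorem 1, **pivot** |
| Theorem 7, $(\mathcal A_{\rm Irr})$ | → | Theorem 2, **knots** → Corollaries 8, 9, **GSt & FDR** |
| Lemma 11 | → | Theorem 3, **optimality** |

#### 1.5.3 Notation

| | |
|---|---|
| $\mathcal C_\omega$, $\hat\omega$ | cells of the selection, and selected cell |
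| $H_k$, $P_k$, $P_k^\perp$ | selected subspace, and projections onto it and onto its orthogonal |
| $\psi$, $w$ | score of the noise, and score defect $w(x)=\psi(x)-x$ |
| $\Gamma$, $\Delta$ | truncated Gaussian law, and its distance to the true conditional law |

## 2. Assumptions and Selection Procedures

### 2.1 Assumptions on the noise

We assume that $f$ is locally absolutely continuous on $\mathbb R$. Its score is $\psi:=-f'/f$, set to zero where $f=0$. We require one of the following, for some constant $C_0\geq1$.

$(\mathcal A_{\rm Light})$ *There is a log-concave probability density $g$ with $g/C_0\le f\le C_0\,g$, and $\mathbb E\exp(|\psi(\varepsilon_1)|/C_0)<\infty$.*

$(\mathcal A_{\rm Heavy})$ *There is $\nu>2$ with $1/C_0\le(1+|x|)^{1+\nu}f(x)\le C_0$ for all $x$, and $|\psi|\le C_0$.*

Neither symmetry nor unimodality is needed.

**Remark.** Irregular noise, discrete noise included, can be handled by jittering the response. Suppose that $\mathbb Ee^{|\varepsilon_1|/b}<\infty$, and add an independent Laplace variable of scale $b$ to each observation. The new density $x\mapsto\mathbb Ee^{-|x-\varepsilon_1|/b}/(2b)$ is comparable to $e^{-|x|/b}$, and its score is bounded by $1/b$. After rescaling, it satisfies $(\mathcal A_{\rm Light})$.

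### 2.2 Entropy of the usual procedures

For $K$ steps of forward stepwise [22] or LARS (see below), the cells are indexed by the ordered signed variables. Hence $\mathrm{Ent}(\hat\omega)\le K\log(2p)$ and $N\le2pK$.

For the LASSO with a fixed penalty and columns in general position, the cells are indexed by the signed supports and $N\le2p$, see [14]. Conditioning on the size $\hat k$ of the support gives
$$\mathrm{Ent}(\hat\omega)\le\log(p+1)+\mathbb E[\hat k]\log(2p).$$

### 2.3 Signed variables of LARS and Irrepresentable Check

Let $x_1,\dots,x_{2p}$ be the signed columns $\pm X_j$. Given $i_1,\dots,i_k$, let $u_k\in H_k$ be the vector with $\langle x_{i_l},u_k\rangle=1$ for all $l\le k$, and let $u_0:=0$. In the projected formulation of [1], step $k$ of LARS computes
$$\lambda_k=\max\Big\{\frac{\langle x_i,P_{k-1}^\perp Y\rangle}{1-\langle x_i,u_{k-1}\rangle}\ :\ \langle x_i,u_{k-1}\rangle<1\Big\}, \tag{2.1}$$
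and $\hat\imath_k$ is the maximizer. As usual, we assume that the first $K+1$ steps are well defined: for almost every response, the maximizers are unique and the knots are positive.

Each step compares at most $2p$ linear forms, so the selection is polyhedral. Moreover $\lambda_k=\rho_k\langle\eta_k,Y\rangle$, where
$$\eta_k:=\frac{P_{k-1}^\perp x_{\hat\imath_k}}{\|P_{k-1}^\perp x_{\hat\imath_k}\|},\qquad \rho_k:=\frac{\|P_{k-1}^\perp x_{\hat\imath_k}\|}{1-\langle x_{\hat\imath_k},u_{k-1}\rangle}.$$

The sequence $(i_1,\dots,i_K)$ satisfies the *Irrepresentable Check* if
$$\langle x_i,u_k\rangle<1\quad\text{for all }k\le K\text{ and all }i\notin\{i_1,\dots,i_k\}. \tag{$\mathcal A_{\rm Irr}$}$$
We use the following deterministic fact.

**Proposition 4** ([1, Section 3.1.3]). *Let $(i_1,\dots,i_K)$ satisfy $(\mathcal A_{\rm Irr})$. Compute $\eta_k$, $\rho_k$ and the maximum $\lambda_{K+1}$ of (2.1) from this fixed sequence. Then, up to a null set,*
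$$\{\hat\imath_1=i_1,\dots,\hat\imath_K=i_K\}=\{\rho_1\langle\eta_1,Y\rangle>\dots>\rho_K\langle\eta_K,Y\rangle>\lambda_{K+1}\}.$$

**Example.** Suppose that the columns have unit norm, entries bounded by $b_0/\sqrt n$, and pairwise inner products bounded by $1/(2K)$ in absolute value. By diagonal dominance, the regression of a column on at most $K$ others has coefficients of $\ell_1$-norm less than $1$. Also, any $K$ columns have a Gram matrix at least $\frac12\mathrm{Id}$. Hence $(\mathcal A_{\rm Irr})$ always holds, and $\|\eta_k\|_\infty\le3b_0/\sqrt n$ for $k\le K$.

Under $(\mathcal A_{\rm Light})$, Theorem 2 then gives
$$\mathbb E\,\Delta_{ac}\le C\,b_0\sqrt{c-a-1}\ \frac{K\log(np)}{\sqrt n}.$$
By Hoeffding's inequality, a design with independent symmetric entries $\pm n^{-1/2}$ meets these conditions with high probability when $K\log(np)=o(\sqrt n)$.

## 3. Selective Inference without Gaussian Noise: Main Results

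### 3.1 Key notion: the 'score defect'

Define $w(x):=\psi(x)-x$ and $w_i:=w(\varepsilon_i)$. This function vanishes exactly when the noise is Gaussian. Under either assumption $\psi(\varepsilon_1)$ is square integrable, and integration by parts gives $\mathbb E\psi(\varepsilon_1)=0$ and $\mathbb E[\varepsilon_1\psi(\varepsilon_1)]=1$. Therefore
$$\mathbb E\,w_1=\mathbb E[\varepsilon_1w_1]=0. \tag{3.1}$$
So the defect is orthogonal to affine functions. The next result says that a convex selection learns very little about such a function.

**Proposition 5 (Key inequality).** *Let $(\mathcal C_\omega)$ be finitely many disjoint open convex sets covering $\mathbb R^n$ up to a null set, and let $\hat\omega$ be the cell of $\varepsilon$. Let $M_\omega$ be linear maps of rank at most $d$, where $d\ge1$. Set $O:=(\hat\omega,M_{\hat\omega}\varepsilon)$ and $D:=\mathrm{Ent}(\hat\omega)+d\log n$. Then*
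$$\sum_{i=1}^n\mathbb E\big|\mathbb E[w_i\,|\,O]\big|\le C\,\mathcal R(D).$$

The proof can be found in the Supplement.

**Remark. Why does convexity matter?** Suppose that the selection carries information $\kappa_i$ about $\varepsilon_i$, with $\sum_i\kappa_i\le D$. Pinsker's inequality suggests a bias $\sqrt{\kappa_i}$ per coordinate, hence $\sqrt{nD}$ in total. This order is attained by the two cells given by the sign of $\sum_iw_i$, and it does not tend to zero after multiplication by $n^{-1/2}$.

For convex cells and log-concave noise, the probability of each cell is a log-concave function of $\varepsilon_i$. Its deviation from a secant line therefore has a known sign, up to a term of order $\kappa_i$. These probabilities add up to one, so the deviations add up to zero. They must then all be small, and the bias is $\kappa_i$ instead of $\sqrt{\kappa_i}$.

### 3.2 Main results: Conditional law of several linear statistics

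We need a Cheeger inequality. It follows from two published results.

- Pisier's inequality [24]: $\int|R-\int R\,d\gamma|\,d\gamma\le\sqrt{\pi/2}\int\|\nabla R\|\,d\gamma$ for Lipschitz $R$, where $\gamma$ is the standard Gaussian law on $\mathbb R^q$.
- Caffarelli's theorem [7]: $\gamma$ conditioned on an open convex set is the image of $\gamma$ under a $1$-Lipschitz map.

**Lemma 6.** *Let $\Gamma$ be $\gamma$ conditioned on a non-empty open convex set $S\subset\mathbb R^q$. Put $h:=1$ if $q\ge2$, and $h:=\min\{1,|S|,1/\mathrm{dist}(0,S)\}$ if $q=1$. For every $R$ in the Sobolev space $W^{1,1}(\gamma)$,*
$$\int\Big|R-\int R\,d\Gamma\Big|\,d\Gamma\le3h\int\|\nabla R\|\,d\Gamma.$$

*Proof.* Since $\Gamma$ has a bounded density with respect to $\gamma$, we may assume by approximation that $R$ is smooth with compact support. For $q\ge2$, apply Pisier's inequality to the composition of $R$ with Caffarelli's map.

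For $q=1$, let $G$ be the distribution function of $\Gamma$. The left-hand side is at most
$$\iint|R(x)-R(y)|\,d\Gamma(x)\,d\Gamma(y)\le2\int|R'|\,G(1-G)\,dx.$$
For $x\in S$ with $x\ge0$,
$$\frac{1-G(x)}{G'(x)}=\int_0^{\sup S-x}e^{-xt-t^2/2}\,dt\le\min\{\sqrt{\pi/2},\,|S|,\,1/x\}\le\sqrt{\pi/2}\,h.$$
For $x\le0$, the same bound holds for $G/G'$. Finally $2\sqrt{\pi/2}\le3$. ∎

We now describe the general setting. Consider finitely many disjoint open convex cells covering $\mathbb R^n$ up to a null set. Attach to each cell a matrix $Q_\omega\in\mathbb R^{n\times q_\omega}$ with orthonormal columns and a linear map $L_\omega$, such that
$$L_\omega Q_\omega=0\qquad\text{and}\qquad q_\omega+\operatorname{rank}L_\omega\le d.$$
The *section* through $y\in\mathcal C_\omega$ is the open convex set $\{z:\ y+Q_\omega(z-Q_\omega^\top y)\in\mathcal C_\omega\}$. We assume that
$$\text{for }y\in\mathcal C_\omega,\text{ the section through }y\text{ depends only on }L_\omega y. \tag{3.2}$$

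Let $Z:=Q_{\hat\omega}^\top Y$ and $T:=L_{\hat\omega}Y$. Let $\Gamma$ be the law $\mathcal N(Q_{\hat\omega}^\top\mu,\sigma^2\mathrm{Id})$ conditioned on the section through $Y$. Let $\Delta$ be its total variation distance to the law of $Z$ given $(\hat\omega,T)$.

Let $\hat r$ be the largest Euclidean norm of a row of $Q_{\hat\omega}$. Define $h$ by (1.2) if $q_{\hat\omega}=1$, and $h:=1$ otherwise. Cells with $q_\omega=0$ are allowed and contribute zero below.

**Theorem 7 (Conditional law after a convex selection).** *Under (3.2),*
$$\mathbb E\Big[\frac{\Delta}{h\,\hat r}\Big]\le C\,\mathcal R\big(\mathrm{Ent}(\hat\omega)+d\log n\big).$$

*Proof.* Translating and dilating the cells, we may assume that $Y=\varepsilon$. Fix a cell and drop the index $\omega$. Use orthogonal coordinates $y=(z,t,y')$, where $z=Q^\top y$ and $t$ is the projection of $y$ onto the row space of $L$. Knowing $t$ is the same as knowing $Ly$.

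Let $\mathcal G$ be the projection of the cell onto the coordinates $(t,y')$, and let $S(t)$ be the section. By (3.2), the indicator of the cell factorizes as $\mathbf 1_{\mathcal G}(t,y')\,\mathbf 1_{S(t)}(z)$.

The density $F(y):=\prod_if(y_i)$ belongs to $W^{1,1}(\mathbb R^n)$, with $\partial_iF=-\psi(y_i)F$. On the cell, $(z,t)$ has density $\mathbf 1_{S(t)}(z)\,\pi(z,t)$, where
$$\pi(z,t):=\int\mathbf 1_{\mathcal G}(t,y')\,F(z,t,y')\,dy'.$$
The domain of integration does not depend on $z$. By Fubini's theorem, for almost every $t$ the function $\pi(\cdot,t)$ belongs to $W^{1,1}(\mathbb R^q)$, has a first moment, and satisfies
$$\nabla_z\pi+z\,\pi=-\int\mathbf 1_{\mathcal G}\,F\ Q^\top\big(w(y_i)\big)_{i\le n}\,dy'.$$
Let $O:=(\hat\omega,Z,T)$ and $\bar w:=(\mathbb E[w_i|O])_{i\le n}$. For $z\in S(t)$, the right-hand side equals $-\pi\,Q^\top\bar w$.

The density $R$ of the conditional law of $Z$ with respect to $\Gamma$ is proportional to $\pi(z,t)e^{\|z\|^2/2}$. This function belongs to $W^{1,1}(\gamma)$, and $\nabla R=-R\,Q^\top\bar w$ on $S(t)$. Lemma 6 gives
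$$\Delta=\frac12\int|R-1|\,d\Gamma\le\frac{3h}2\,\mathbb E\big[\|Q^\top\bar w\|\ \big|\ \hat\omega,T\big]\le\frac{3h\hat r}2\,\mathbb E\big[\|\bar w\|_1\ \big|\ \hat\omega,T\big].$$
Divide by $h\hat r$, take expectations, and apply Proposition 5 with $M_\omega y=(Q_\omega^\top y,L_\omega y)$. ∎

**Remark.** The Gaussian proof of the polyhedral lemma conditions on the whole component of $Y$ orthogonal to the contrast. Here this would give $\bar w=(w_i)_i$, and $\langle\eta,\bar w\rangle$ would be of order one. It is essential that the pivot uses this component only through the two numbers $V^\pm$.

#### 3.2.1 Proof of Theorem 1

On a cell, $V^-$ is the maximum and $V^+$ the minimum of at most $N$ affine functions of $y$, all invariant along $\eta_\omega$. An empty family gives an infinite endpoint.

Remove duplicate functions, and split the cell according to which functions attain the maximum and the minimum. Up to a null set, this gives at most $(N+1)^2$ open convex subcells. The splitting is invariant along $\eta_\omega$, so the section of a subcell is still $(V^-,V^+)$.

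On a subcell, the finite endpoints are affine in $y$. Take for $L$ their linear parts, and take $Q=\eta_\omega$. Then (3.2) holds with $d=3$, and the entropy has increased by at most $2\log(N+1)$.

Theorem 7 gives the bound for the law of $Z$ conditional on the subcell and on $T$. The quantities $\Gamma$, $h$ and $\hat\eta$ are functions of $(\hat\omega,V^-,V^+)$. By convexity of the total variation distance, the bound passes to this coarser conditioning. ∎

#### 3.2.2 Proof of Theorem 2

Take the cells indexed by $(\hat\imath_1,\dots,\hat\imath_{K+1})$. Their entropy is at most $(K+1)\log(2p)$. Set $q_\omega=0$ and $L_\omega=0$ when the first $K$ variables fail $(\mathcal A_{\rm Irr})$.

Otherwise take $Q=(\eta_{a+1},\dots,\eta_{c-1})$, and let $LY$ be the list of the other knots. On the cell these knots are linear in $Y$, and $LQ=0$ because $\eta_1,\dots,\eta_{K+1}$ are orthogonal.

By Proposition 4, the cell is defined by the ordering of the knots and by the choice of $\hat\imath_{K+1}$. This choice involves only $P_K^\perp Y$. Hence the section is
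$$\{z:\ \lambda_a>\rho_{a+1}z_{a+1}>\dots>\rho_{c-1}z_{c-1}>\lambda_c\},$$
and (3.2) holds with $d=K+1$.

The map $z\mapsto(\rho_kz_k)_k$ sends $\Gamma$ to $\Gamma_{ac}$, and $\hat r=r_{ac}$. Apply Theorem 7, then remove $\hat\imath_{K+1}$ from the conditioning by convexity, as above. ∎

### 3.3 Generalized Spacing tests and control of the False Discovery Rate

For $a<b<c$, the GSt $p$-value of [1] is $\hat\alpha_{abc}:=\Gamma^0_{ac}\{\ell_b\ge\lambda_b\}$, where $\Gamma^0_{ac}$ is the law (1.4) with all means set to zero.

**Corollary 8.** *Let $\mathcal E$ be an event determined by $(\hat\imath_1,\dots,\hat\imath_K,\lambda_1,\dots,\lambda_a)$. Assume that, on $\mathcal E$, the check $(\mathcal A_{\rm Irr})$ holds, $r_{ac}\le r$ and $\mu\in H_a$. Then, for all $\alpha\in(0,1)$,*
$$\big|\,\mathbb P(\hat\alpha_{abc}\le\alpha,\ \mathcal E)-\alpha\,\mathbb P(\mathcal E)\big|\le C\,r\,\mathcal R(K\log(np)).$$

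*Proof.* On $\mathcal E$ we have $m_k=0$ for $k>a$, so $\Gamma_{ac}=\Gamma^0_{ac}$. Under this law the $p$-value is uniform. The error is at most $\mathbb E[\mathbf 1_{\mathcal E}\Delta_{ac}]$, and Theorem 2 applies. ∎

Now test the hypotheses $\mathbb H_{0,k}$: '$\mu\in H_{k-1}$', for $k\le K$, with the $p$-values $\hat p_k:=\hat\alpha_{k-1,k,K+1}$. Fix $r>0$. If $(\mathcal A_{\rm Irr})$ holds and $r_{0,K+1}\le r$, apply the Benjamini–Hochberg procedure at level $\alpha$. Otherwise reject nothing.

**Corollary 9.** *For every design and every $\mu$, this procedure satisfies*
$$\mathrm{FDR}\le\alpha+C\,r\,\mathcal R(K\log(np)).$$

*Proof.* The Gaussian step is the independence argument for nested hypotheses of [10]; see also [11] for FDR control in this ordered setting.

Condition on $\hat\imath_1,\dots,\hat\imath_K$ and $\lambda_{K+1}$, and suppose first that the knots follow $\Gamma_{0,K+1}$. The true hypotheses are those with $k>k_0$, for some $k_0$ fixed by the conditioning. For such $k$ we have $m_k=\dots=m_K=0$. Given $\lambda_1,\dots,\lambda_{k-1}$, the remaining knots then follow $\Gamma^0_{k-1,K+1}$. So $\hat p_k$ is uniform and independent of $\hat p_1,\dots,\hat p_{k-1}$.

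The null $p$-values are thus i.i.d. uniform and independent of the others. By [4], the expected false discovery proportion is at most $\alpha$. This proportion lies in $[0,1]$, so returning to the true law of the knots costs at most $\Delta_{0,K+1}$. Theorem 2 concludes. ∎

### 3.4 Testing with Variance Estimation

Let $U_k(s)$ be the pivot for the contrast $\eta_k$ after $K$ steps of LARS, computed with noise level $s$. As in [1], set $\hat\sigma^2:=\|P_K^\perp Y\|^2/(n-K)$.

**Proposition 10.** *Assume $(\mathcal A_{\rm Light})$. Let $D:=K\log(np)$, and let $r\ge n^{-1/2}$ satisfy $rD\to0$. On the event $\{\mu\in H_K,\ \max_{k\le K}\|\eta_k\|_\infty\le r\}$,*
$$\max_{k\le K}|U_k(\hat\sigma)-U_k(\sigma)|=O_{\mathbb P}\big(\sqrt{D/n}\big).$$

*Proof.* Take $\sigma=1$. On the event, the unit vectors of $H_K$ have sup-norm at most $r\sqrt K$. Choose a $\frac12$-net of size $5^K$ in the unit sphere of each of the at most $(2p)^K$ possible subspaces with this property. Bernstein's inequality and a union bound give
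$$\|P_K\varepsilon\|=O_{\mathbb P}(\sqrt D+r\sqrt K\,D)=O_{\mathbb P}(\sqrt D).$$
Since $D=o(\sqrt n)$, it follows that $\hat\sigma^2=(\|\varepsilon\|^2-\|P_K\varepsilon\|^2)/(n-K)=1+O_{\mathbb P}(n^{-1/2})$.

Let $z:=\langle\eta_k,\varepsilon\rangle$, and let $S\ni z$ be the truncation interval shifted by $-\langle\eta_k,\mu\rangle$. Then $U_k(s)=\mathbb P(\zeta\le z)$, where $\zeta$ is $\mathcal N(0,s^2)$ conditioned on $S$. Differentiating and using Lemma 6,
$$|s\,U_k'(s)|=\big|\mathrm{Cov}(\mathbf 1_{\{\zeta\le z\}},\zeta^2/s^2)\big|\le6\,\mathbb E|\zeta|/s\le6(1+|z|/s).$$
The last step holds because $|\zeta|-\mathrm{dist}(0,S)$ has a non-increasing density with respect to the law of $|\mathcal N(0,s^2)|$. We conclude with $|z|\le\|P_K\varepsilon\|$. ∎

## 4. Testing procedures: Limits of validity

### 4.1 Proof of Theorem 3

Both examples have a limit of the following form.

**Lemma 11.** *Let $G$ be a standard Gaussian variable conditioned on $G>g_0$. Let $E_-$ and $E_+$ be exponential variables with rates $\theta_-,\theta_+\ge0$, where rate $0$ means the value $+\infty$. Assume that the three variables are independent, and set*
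$$Z=G+z_0,\qquad V^-=Z-\min(G-g_0,E_-),\qquad V^+=Z+E_+.$$
*Given $(V^-,V^+)$, the variable $Z$ is $\mathcal N(\theta,1)$ conditioned on $(V^-,V^+)$, where $\theta:=z_0+\theta_+-\theta_-$. Consequently, the pivot computed with mean $0$ has a continuous law, and $u-\mathbb P(U\le u)$ has the sign of $\theta$ for all $u\in(0,1)$.*

*Proof.* Consider the joint density of $(Z,V^-,V^+)$, either on $\{V^->z_0+g_0\}$ or on the atom $\{V^-=z_0+g_0\}$. In both cases it depends on $z\in(V^-,V^+)$ only through the factor
$$e^{-(z-z_0)^2/2}\,e^{-\theta_-z}\,e^{\theta_+z},$$
which is proportional to $e^{-(z-\theta)^2/2}$. The last claim follows because the likelihood ratio $e^{\theta z}$ is strictly monotone when $\theta\ne0$. ∎

**Part (i).** Take the columns $n^{-1/2}(s_1,\dots,s_m,1,\dots,1)$ for $s\in\{\pm1\}^m$, and write $\Sigma:=\sum_{i>m}\varepsilon_i$. The first step selects the signs of $\varepsilon_1,\dots,\varepsilon_m$ and of $\Sigma$. Hence
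$$\lambda_1=n^{-1/2}\Big(|\Sigma|+\sum_{i\le m}|\varepsilon_i|\Big).$$

The signed columns are distinct unit vectors, so $(\mathcal A_{\rm Irr})$ holds with $K=1$, and $(V^-,V^+)=(\lambda_2,\infty)$. Moving $Y$ along $-\eta_1$ until one of the signs changes gives
$$\lambda_1-\lambda_2=\min\Big\{\frac{\sqrt n\,|\Sigma|}{n-m},\ \sqrt n\min_{i\le m}|\varepsilon_i|\Big\}.$$

The variable $m\min_{i\le m}|\varepsilon_i|$ is independent of $\Sigma$, and it converges to an exponential variable with rate $2f(0)$. By the central limit theorem and the law of large numbers, $(Z,V^-,V^+)$ converges to the triple of Lemma 11 with
$$g_0=0,\qquad z_0=\tau\,\mathbb E|\varepsilon_1|,\qquad\theta_-=2\tau f(0),\qquad\theta_+=0.$$
Thus $\theta=\tau(\mathbb E|\varepsilon_1|-2f(0))>0$. Since $\hat\alpha_{012}=1-U$, the first claim follows.

Suppose now that $\tau_n:=m/\sqrt n\to\infty$. Then $\lambda_1/\tau_n\to\mathbb E|\varepsilon_1|$ in probability, and $\tau_n(\lambda_1-\lambda_2)$ converges to an exponential variable $E$ with rate $2f(0)$. By Mills' ratio, $\hat\alpha_{012}$ converges in law to $\exp(-E\,\mathbb E|\varepsilon_1|)$. This gives the second claim.

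**Part (ii).** Let $\delta:=n^{-1/2}$, and let $X_0$ be the unit vector proportional to the indicator of $\{m+1,\dots,n\}$. For $1\le j\le m$, let $X_j:=e_j+\delta X_0$, where $(e_j)$ is the canonical basis. Then $\|X^\top X-\mathrm{Id}\|_{\rm op}\le\delta\sqrt m+\delta^2m\to0$.

The LASSO minimizes $\frac12\|Y-X\beta\|^2+\|\beta\|_1$. Write $G_n:=\langle X_0,\varepsilon\rangle$ and $\mathrm{soft}(x):=\mathrm{sign}(x)(|x|-1)_+$. By the optimality conditions, $\hat\beta_0>0$ exactly when the second expression below is positive, and then
$$\hat\beta_j=\mathrm{soft}(\varepsilon_j+\delta)\quad(j\geq1),\qquad\hat\beta_0=G_n-1-\delta\sum_{j=1}^m\mathrm{soft}(\varepsilon_j+\delta).$$

Let $A:=\{j\ge1:\hat\beta_j\ne0\}$. The contrast for the coefficient of $X_0$ in the selected model is proportional to $\tilde\eta:=X_0-\delta\sum_{j\in A}e_j$. Its norm tends to $1$, and its sup-norm is $O(n^{-1/2})$.

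Replacing $Y$ by $Y+t\tilde\eta$ subtracts $\delta t$ from $\hat\beta_j$ for $j\in A$, and adds $t\|\tilde\eta\|^2$ to $\hat\beta_0$. The inactive constraints do not move. So the response stays in its cell exactly when
$$-\min\Big\{\frac{\hat\beta_0}{\|\tilde\eta\|^2},\ \min_{j\in A:\,\hat\beta_j<0}\frac{|\hat\beta_j|}\delta\Big\}<t<\min_{j\in A:\,\hat\beta_j>0}\frac{\hat\beta_j}\delta.$$

The two minima over $j$ are functions of $\varepsilon_1,\dots,\varepsilon_m$, which are independent of $G_n$. They exceed $t_-$ and $t_+$ respectively with probability
$$\big(1-\delta t_-f(-1)-\delta t_+f(1)+o(\delta)\big)^m\to e^{-\tau t_-f(-1)-\tau t_+f(1)}.$$
Set $g_0:=1+\tau\,\mathbb E\,\mathrm{soft}(\varepsilon_1)$. Then $\mathbb P(\hat\beta_0>0)\to\bar\Phi(g_0)>0$. Conditional on this event, we obtain the triple of Lemma 11 with
$$z_0=-\tau\,\mathbb E[\varepsilon_1\mathbf 1_{\{|\varepsilon_1|>1\}}],\qquad\theta_\pm=\tau f(\pm1).$$
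The hypothesis says exactly that $\theta\ne0$. ∎

**Remark.** The threshold concerns the worst design, and the factor $h$ allows favourable designs to go past it. Consider the first spacing test under $(\mathcal A_{\rm Light})$, with $\mu=0$, $\sigma=1$, and distinct signed unit columns with entries $O(n^{-1/2})$. Then $h\le1/\lambda_2$. Suppose that $\lambda_2\ge c_0\sqrt{\log p}$ with probability tending to one, for some $c_0>0$. Theorem 1 then gives $\mathbb E\Delta\to0$ in the whole range $\log p=o(n)$.

### 4.2 Regularity of the noise cannot be dropped

Let $Y=\varepsilon$ be uniform on $[-\sqrt3,\sqrt3]^n$. This noise is bounded, symmetric and log-concave, but its density has jumps. Take the cell $\{\max_iy_i<\sqrt3\}$, and split its complement according to the first coordinate above $\sqrt3$. Then $\mathrm{Ent}(\hat\omega)=0$ and $N=n$.

For $\eta=n^{-1/2}(1,\dots,1)$ we have $V^-=-\infty$, and $V^+-Z=\sqrt n(\sqrt3-\max_i\varepsilon_i)$ tends to $0$ in probability. Since $Z$ is tight, $U\to1$ in probability. Hence no moment condition alone can imply Theorem 1.

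---

# Supplement

## A. Proof of Proposition 5

In Sections A.1 to A.3, $g$ is a log-concave probability density on $\mathbb R$, bounded away from zero on $[-3,3]$. Like every log-concave density, it is bounded and has a finite exponential moment. In these sections the constants depend only on $g$.

A function $v$ is called *admissible* if
$$\int v\,g=\int x\,v(x)\,g(x)\,dx=0\qquad\text{and}\qquad\int e^{|v|}g\le3.$$
Admissible functions are uniformly bounded in $L^2(g)$.

### A.1 Log-concave likelihood ratios

Fix $x_-\in[-2,-1]$ and $x_+\in[1,2]$. For a function $R$, let $\bar R$ be the affine function that agrees with $R$ at $x_-$ and $x_+$. Let $\chi$ equal $-1$ on $[x_-,x_+]$ and $+1$ elsewhere. For an admissible $v$, define
$$J(R):=\int_{-2}^{-1}\!\int_1^2\Big[\int|v|\,\big(\chi\,(R-\bar R)\big)_+\,g\Big]\,dx_+\,dx_-.$$

**Lemma 12.** *Let $R\ge0$ be log-concave with $\int Rg=1$, and set $\kappa:=\int R\log R\ g$. Then*
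$$J(R)\le C\min\Big\{\kappa,\ 1+\int|v|Rg\Big\}.$$

*Proof.* ∘ **Step 1: a crude bound.** We have $|\bar R(x)|\le(R(x_-)+R(x_+))(1+|x|)$. Also $\int_{-2}^2R\le C$, because $g$ is bounded below on $[-2,2]$. Hence $J(R)\le C+\int|v|Rg$.

The entropy inequality gives $\int|v|Rg\le\kappa+\log3$. This proves the lemma when $\kappa\ge\kappa_0$, where $\kappa_0>0$ is a small constant chosen below.

∘ **Step 2: $\log R$ is small in the bulk.** Let $\kappa<\kappa_0$. By Pinsker's inequality, $\int|R-1|\,g\le\sqrt{2\kappa}$. So each of the intervals
$$[-3,-\tfrac{11}4],\qquad[-\tfrac94,-2],\qquad[2,\tfrac94],\qquad[\tfrac{11}4,3]$$
contains a point where $|R-1|\le C\sqrt\kappa$. Call these points $y_1<y_2<y_3<y_4$. If $\kappa_0$ is small, then $|\log R(y_l)|\le C\sqrt\kappa$ for each $l$.

By concavity, the slopes of $\log R$ on $[y_2,y_3]$ lie between those of its chords over $[y_3,y_4]$ and over $[y_1,y_2]$. Therefore $|\log R|\le C\sqrt\kappa$ on $[-2,2]$.

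∘ **Step 3: comparison with an exponential.** Let $\ell$ be the affine function that agrees with $\log R$ at $x_-$ and $x_+$. By Step 2, $|\ell(x)|\le C\sqrt\kappa\,(1+|x|)$.

By concavity, $R\ge e^\ell$ on $[x_-,x_+]$ and $R\le e^\ell$ elsewhere. In other words $\chi\,(R-e^\ell)\le0$, so that
$$\big(\chi\,(R-\bar R)\big)_+\le|e^\ell-\bar R|\le|e^\ell-1-\ell|+|1+\ell-\bar R|.$$
The function $1+\ell-\bar R$ is affine, and it is $O(\kappa)$ at $x_-$ and at $x_+$. Hence the right-hand side is at most $C\kappa\,(1+x^2)\,e^{C\sqrt{\kappa_0}|x|}$.

For small $\kappa_0$, this function has norm at most $C\kappa$ in $L^2(g)$. The Cauchy–Schwarz inequality gives $J(R)\le C\kappa$. ∎

### A.2 Convex partitions

Let $\xi=(\xi_1,\dots,\xi_m)$, with $m\le n$, have i.i.d. coordinates with density $g$. A *convex partition* is a countable family of disjoint convex Borel sets whose union contains $\xi$ almost surely.

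**Lemma 13.** *Let $\hat\jmath$ be the cell of $\xi$ in a convex partition. Let $\kappa_i(j)$ be the relative entropy, with respect to $g$, of the law of $\xi_i$ given $\hat\jmath=j$. For every admissible $v$,*
$$\mathbb E\big|\mathbb E[v(\xi_i)\,|\,\hat\jmath\,]\big|\le C\,\mathbb E\min\big\{\kappa_i(\hat\jmath),\ 1+\mathbb E[\,|v(\xi_i)|\ |\ \hat\jmath\,]\big\}.$$

*Proof.* Discard the cells of probability zero. Let $p_j:=\mathbb P(\hat\jmath=j)$ and $R_j(x):=\mathbb P(\hat\jmath=j\,|\,\xi_i=x)/p_j$. The numerator is the integral over the other coordinates of the indicator of a convex set, against a log-concave density. Marginals of log-concave functions are log-concave by Prékopa's theorem [6], so $R_j$ is log-concave.

We have $\sum_jp_jR_j=1$ almost everywhere on $\{g>0\}$. Hence, for almost every $(x_-,x_+)$, the secants satisfy $\sum_jp_j\bar R_j\equiv1$. It follows that $\sum_jp_j(R_j-\bar R_j)=0$ almost everywhere on $\{g>0\}$.

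In a sum equal to zero, the positive and the negative parts have the same total. Therefore
$$\sum_jp_j\,|R_j-\bar R_j|=2\sum_jp_j\,\big(\chi\,(R_j-\bar R_j)\big)_+. \tag{A.1}$$

Since $v$ is orthogonal to affine functions, $\mathbb E[v(\xi_i)\,|\,\hat\jmath=j]=\int v\,(R_j-\bar R_j)\,g$. Multiply (A.1) by $|v|g$ and integrate in $x$, $x_-$ and $x_+$. This gives
$$\mathbb E\big|\mathbb E[v(\xi_i)\,|\,\hat\jmath\,]\big|\le2\sum_jp_j\,J(R_j),$$
and Lemma 12 concludes. ∎

### A.3 Conditioning on linear statistics

**Lemma 14.** *Let $\hat\omega$ be the cell of $\xi$ in a finite convex partition. Let $M_\omega$ be linear maps of rank at most $d$, and let $v_1,\dots,v_m$ be admissible. Then*
$$\sum_{i=1}^m\mathbb E\big|\mathbb E[v_i(\xi_i)\,|\,\hat\omega,M_{\hat\omega}\xi]\big|\le C\big(\mathrm{Ent}(\hat\omega)+d\log n\big).$$

*Proof.* ∘ **Step 1: normalization.** Let $d_\omega$ be the rank of $M_\omega$, and keep $d_\omega$ independent rows. Choose a set $I_\omega$ of $d_\omega$ columns whose determinant has the largest absolute value, and multiply on the left by the inverse of this block. These operations do not change the conditioning.

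The block indexed by $I_\omega$ is now the identity. By Cramer's rule, all entries are bounded by $1$. So every coordinate of $M_\omega\xi$ is bounded by $\|\xi\|_1$.

∘ **Step 2: discretization.** For a dyadic $\delta\le1$, let $\hat\jmath$ be the pair formed by $\hat\omega$ and the dyadic cube of side $\delta$ that contains $M_{\hat\omega}\xi$. This defines a convex partition. By martingale convergence, it suffices to prove the bound with $\hat\jmath$ in place of $(\hat\omega,M_{\hat\omega}\xi)$, uniformly in $\delta$.

∘ **Step 3: information outside $I_\omega$.** Fix a value $j$, with first component $\omega$ and probability $p_j>0$. Given the coordinates outside $I_\omega$, the event $\{\hat\jmath=j\}$ forces $(\xi_i)_{i\in I_\omega}$ into a cube of side $\delta$. Its conditional probability is thus at most $(\delta\|g\|_\infty)^{d_\omega}$.

By Bayes' formula, the law of $(\xi_i)_{i\notin I_\omega}$ given $\hat\jmath=j$ has density at most $(\delta\|g\|_\infty)^{d_\omega}/p_j$ with respect to the product law. Relative entropy with respect to a product law dominates the sum of the relative entropies of the marginals. Hence
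$$\sum_{i\notin I_\omega}\kappa_i(j)\le\log\frac{(\delta\|g\|_\infty)^{d_\omega}}{p_j}.$$

Let $p'_j$ be $\mathbb P(\hat\omega=\omega)$ times the mass of the cube under a product of standard Cauchy laws. Then $\sum_jp'_j\le1$, so $\mathbb E\log(p'_{\hat\jmath}/p_{\hat\jmath})\le0$ by Jensen's inequality. By Step 1, on $\{\hat\omega=\omega\}$,
$$p'_{\hat\jmath}\ge\mathbb P(\hat\omega=\omega)\Big(\frac{\delta}{\pi(2+\|\xi\|_1)^2}\Big)^{d_\omega}.$$
The powers of $\delta$ cancel, and we obtain
$$\mathbb E\sum_{i\notin I_{\hat\omega}}\kappa_i(\hat\jmath)\le\mathrm{Ent}(\hat\omega)+d\,\big(C+2\,\mathbb E\log(2+\|\xi\|_1)\big)\le\mathrm{Ent}(\hat\omega)+Cd\log n.$$

∘ **Step 4: conclusion.** Sum Lemma 13 over $i$. Use the first term of the minimum when $i\notin I_{\hat\omega}$, and the second when $i\in I_{\hat\omega}$. The first group is bounded by Step 3. Up to the constant of Lemma 13, the second contributes at most
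$$d\,\big(1+\mathbb E\max_i|v_i(\xi_i)|\big)\le d\,(1+\log(3n)).\qquad∎$$

### A.4 Splitting the noise

We attach to $\varepsilon_1$ a random label $\mathsf l$, a weight $W=W(\mathsf l)\ge0$ and a variable $\tilde w$ with the following two properties.

**(a)** $\mathbb E[\tilde w\,|\,\varepsilon_1]=w(\varepsilon_1)$.

**(b)** Given $\mathsf l$, the coordinate is either *frozen* or *free*. If it is frozen, $\varepsilon_1$ is deterministic and $W=\tilde w=0$. If it is free, $\varepsilon_1$ is a non-constant affine image of a variable $\xi$ with density $g$, and $\tilde w=W\,v_{\mathsf l}(\xi)$ with $v_{\mathsf l}$ admissible.

Here $g$ is one fixed density as in Sections A.1 to A.3, and it depends only on $f$.

∘ **Construction under $(\mathcal A_{\rm Light})$.** Since $f\ge g/C_0$, we can generate $\varepsilon_1$ as follows. With probability $1/C_0$, draw it from $g$ and declare it free. Otherwise draw it from the normalized remainder $f-g/C_0$, and record its value in the label.

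In the free case, set $\tilde w:=C_0\,(wf/g)(\varepsilon_1)$. Given $\varepsilon_1=x$, the coordinate is free with probability $g(x)/(C_0f(x))$, so (a) holds.

By (3.1), the function $C_0\,wf/g$ is orthogonal to affine functions in $L^2(g)$. It is bounded by $C_0^2|w|$, which has an exponential moment under $g$. Dividing it by a large constant $W$ therefore makes it admissible. An affine change of variable makes $g$ bounded below on $[-3,3]$, and (b) holds.

∘ **Construction under $(\mathcal A_{\rm Heavy})$.** By (3.1),
$$\Psi(x):=\int_x^\infty(y-x)\,w(y)f(y)\,dy=\int_{-\infty}^x(x-y)\,w(y)f(y)\,dy.$$
We have $\Psi''=wf$ and $|wf|\le C(1+|x|)^{-\nu}$. Since $\nu>2$, the two expressions give
$$|\Psi^{(l)}(x)|\le C(1+|x|)^{2-l-\nu}\qquad\text{for }l=0,1,2.$$

Let $B_0:=[-2,2]$ and $B_{\pm j}:=\pm[2^{j-1},2^{j+1}]$ for $j\ge1$. Choose a smooth partition of unity $(\phi_j)_{j\in\mathbb Z}$, with $\phi_j$ supported in $B_j$ and $|\phi_j^{(l)}|\le C2^{-l|j|}$ for $l\le2$. The functions $\zeta_j:=(\phi_j\Psi)''$ add up to $wf$. Each $\zeta_j$ is supported in $B_j$, is bounded by $C2^{-\nu|j|}$, and is orthogonal to affine functions for the Lebesgue measure.

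Let $a_j:=c_12^{-\nu|j|}$, with $c_1>0$ so small that $\sum_ja_j\mathbf 1_{B_j}/|B_j|\le f$. With probability $a_j$, give the label $j$, draw $\varepsilon_1$ uniformly on $B_j$, and set $\tilde w:=|B_j|\,\zeta_j(\varepsilon_1)/a_j$. With the remaining probability, draw $\varepsilon_1$ from the remainder and freeze it.

Then $\mathbb E[\tilde w\,|\,\varepsilon_1=x]=\sum_j\zeta_j(x)/f(x)=w(x)$, which is (a). Property (b) holds with $g$ uniform on $[-3,3]$, $W(j):=C2^{|j|}$ and $|v_j|\le1$. Summing a geometric series,
$$\mathbb E[W\mathbf 1_{\{W>t\}}]\le C\,t^{1-\nu}\qquad\text{for all }t>0. \tag{A.2}$$

∘ **End of the proof.** Perform the construction independently on each coordinate, and let $\mathsf L$ be the vector of labels. Since $O$ is a function of $\varepsilon$, property (a) gives $\mathbb E[w_i|O]=\mathbb E[\tilde w_i|O]$. By Jensen's inequality,
$$\mathbb E\big|\mathbb E[w_i\,|\,O]\big|\le\mathbb E\big|\mathbb E[\tilde w_i\,|\,O,\mathsf L]\big|.$$

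Condition on $\mathsf L$. By (b), $\varepsilon$ is an affine image of the vector $\xi$ of free coordinates. For almost every $\mathsf L$, the preimages of the cells form a convex partition for $\xi$. Each $M_\omega\varepsilon$ is a known constant plus a linear map of $\xi$ of rank at most $d$. So Lemma 14 applies, with the entropy of $\hat\omega$ given $\mathsf L$. On average this entropy is at most $\mathrm{Ent}(\hat\omega)$.

Fix $t>0$. Use Lemma 14 for the coordinates with $W_i\le t$, and the bound $\int|v|g\le3$ for the others. We get
$$\sum_{i=1}^n\mathbb E\big|\mathbb E[w_i\,|\,O]\big|\le C\,t\,D+3n\,\mathbb E[W\mathbf 1_{\{W>t\}}].$$
Under $(\mathcal A_{\rm Light})$, the weight is bounded by a constant. Taking $t$ equal to this constant gives $CD$. Under $(\mathcal A_{\rm Heavy})$, taking $t=(n/D)^{1/\nu}$ and using (A.2) gives $CD^{1-1/\nu}n^{1/\nu}$. ∎
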